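\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Zbb}{\mathbb{Z}}
\DeclareMathOperator{\St}{St}

\title{Dual graphs of oriented 3-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every triangulated 3-sphere is determined by its dual graph together with the signs that an orientation induces at the nodes of that graph. No shellability is assumed. This is an oriented version, in dimension three, of Kalai's reconstruction conjecture; the conjecture itself, which allows no signs, remains open.

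The proof goes through a 3-dimensional analogue of Tutte's theorem on peripheral cycles, which repairs a disproved conjecture of Perles for simple 4-polytopes.
\end{abstract}

\section{Introduction}

A triangulation of the 2-sphere can be read off from its dual graph. This follows from Whitney's uniqueness theorem \cite{Whitney}, and Tutte \cite{Tutte} explained how to do the reading: the vertices of the triangulation correspond to the induced non-separating cycles of the dual graph. This paper is about the same question one dimension higher.

The \emph{dual graph} of a triangulated $d$-sphere has a node for each $d$-simplex and an edge for each $(d-1)$-simplex. Blind and Mani \cite{BM} proved that simplicial polytopes are determined by their dual graphs, and they asked in 1987 whether the same is true of all triangulated spheres. Kalai \cite{KalaiBlog} conjectured that it is. For $d=3$ one would like to follow Tutte and recognise the \emph{stars} in the dual graph; these are the subgraphs formed by all tetrahedra at a vertex. Three difficulties stand in the way.

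\begin{enumerate}
\item[(1)] Call a subgraph of a 4-regular graph \emph{peripheral} if it is connected, induced and cubic, and deleting its nodes leaves a connected graph. Stars are peripheral, and Perles conjectured the converse for polytopes. Haase and Ziegler \cite{HZ} disproved this.
\item[(2)] Stars are planar as well. But Doolittle \cite{Doolittle} found a 4-polytope with a 3-connected planar peripheral subgraph that is not a star.
\item[(3)] Kalai's method \cite{Kalai88} avoids Perles' conjecture, but it needs a shelling, and many triangulated 3-spheres have none.
\end{enumerate}

We show that all three difficulties disappear if one bit is recorded at each node. A \emph{chirality} of a 4-regular graph chooses at every node an ordering of the four incident edges, up to even permutations. The dual graph of an oriented triangulated 3-manifold has a natural chirality: list the vertices of a tetrahedron in positive order, and list the opposite triangles accordingly.

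\begin{thm}\label{main}
Let $C$ be an oriented triangulation of $\Sbb^3$, or of any rational homology 3-sphere, and let $C'$ be an oriented triangulation of a closed connected 3-manifold. Every isomorphism between their dual graphs that preserves the chirality is induced by an isomorphism between $C$ and $C'$.
\end{thm}

A chirality is far from prescribing the gluing maps. Two tetrahedra can be glued along given triangles in six ways, and three of these respect given orientations. So for a graph with $n$ nodes and a chirality there are $3^{2n}$ gluings. By Theorem~\ref{main}, if one of them is a simplicial 3-sphere, then no other one is a simplicial manifold.

A cubic subgraph $H$ \emph{inherits} a rotation system from a chirality, as follows. At a node of $H$, choose an ordering $(f_0,f_1,f_2,f_3)$ in the prescribed class such that $f_0$ is the edge outside $H$, and take the cyclic ordering $(f_1,f_2,f_3)$ as the rotator. Theorem~\ref{main} is a consequence of the following corrected form of Perles' conjecture.

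\begin{thm}\label{tutte}
Let $G$ be the dual graph of an oriented triangulated rational homology 3-sphere. A subgraph of $G$ is a star if and only if it is peripheral and its inherited rotation system is planar.
\end{thm}

By (2), it would not be enough to ask for just some planar rotation system.

We stress that Theorem~\ref{main} falls short of Kalai's conjecture in two respects: it concerns dimension three only, and we do not know how to recover the chirality from the graph. Section~\ref{concluding} says what exactly remains to be shown in dimension three.

\medskip
{\bf Related results.}
Kalai \cite{Kalai88} gave a short proof of the theorem of Blind and Mani by means of acyclic orientations, and Joswig, Kaibel and K\"orner \cite{JKK} developed that method further. Ceballos and Doolittle \cite{CD} proved Kalai's conjecture for spherical subword complexes. The most general result we know of is due to Yang \cite{Yang}: two shellable spheres with isomorphic dual graphs are isomorphic. These results hold in all dimensions and need no chirality, but they all concern shellable spheres.

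Our approach comes from Carmesin's 3-dimensional analogue of Whitney's planarity criterion \cite{C4,Crev}. There the dual graph is viewed through the matroid of the edge/face incidence matrix, and this global linear algebra is played off against plane embeddings of link graphs and the reversal of rotators. In \cite{Crev} this serves to construct an embedding; we use it to prove uniqueness. From \cite{HZ} we take the idea of following the apex of a tetrahedron through a peripheral subgraph, and the observation that a 2-cycle inside such a subgraph would make it separating. What we add is a count of the cycle space of an auxiliary graph (Lemma~\ref{count}), applied to an innermost disc.

Section~\ref{sec2} collects the definitions and reduces both theorems to Lemma~\ref{rest}. In Section~\ref{sec3} we derive the counting inequality from the dual matroid. In Section~\ref{sec4} we combine it with planarity to prove Lemma~\ref{rest}. Section~\ref{concluding} deals with isomorphisms that do not preserve the chirality.

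We follow \cite{MT} for rotation systems and \cite{Hatcher} for homology.

\section{Basics on dual graphs}\label{sec2}

By a \emph{triangulation} we mean a finite simplicial complex $C$ that is homeomorphic to a closed connected 3-manifold, together with an orientation. It is a \emph{rational homology sphere} if $H_2(C;\Qbb)=0$. Throughout, $G$ denotes the dual graph of $C$; it is simple, connected and 4-regular. We reserve the word `vertex' for $C$ and speak of the \emph{nodes} of $G$. We identify the nodes of $G$ with the tetrahedra of $C$, and the edges of $G$ with the triangles of $C$.

The \emph{star} $\St(v)$ of a vertex $v$ is the subgraph of $G$ formed by the tetrahedra and triangles containing $v$. It is the dual graph of the link of $v$, which is a triangulated 2-sphere. So it is connected and cubic. The \emph{ring} $R(e)$ of an edge $e$ of $C$ is the cycle of $G$ formed by the tetrahedra and triangles containing $e$. Two adjacent tetrahedra intersect precisely in their common triangle, so stars and rings are induced subgraphs. Distinct vertices have distinct stars, and distinct edges have distinct rings.

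The homology of $C$ enters only through the next lemma. It is one half of the statement that the dual matroid of the 2-skeleton of $C$ is the cycle matroid of $G$, compare \cite[Theorem 2.2]{Crev}.

\begin{lem}\label{matroid}
Let $C$ be a rational homology sphere, and let $T$ be a set of triangles such that deleting the edge set $T$ from $G$ leaves a connected graph. Then the boundaries of the triangles in $T$ are linearly independent over $\Qbb$.
\end{lem}

\begin{proof}
A linear dependence is a 2-cycle $z$ supported on $T$. As $H_2(C;\Qbb)=0$, we have $z=\partial\sum_\sigma \lambda_\sigma\sigma$, where the tetrahedra $\sigma$ carry the orientation of $C$. The coefficient of $z$ at the triangle between $\sigma$ and $\sigma'$ is $\pm(\lambda_\sigma-\lambda_{\sigma'})$. So $\lambda$ takes the same value at the two ends of every edge of $G$ outside $T$. Hence $\lambda$ is constant and $z=0$.
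\end{proof}

Let $H$ be a peripheral subgraph of $G$. Each node $\sigma$ of $H$ has exactly one triangle that is not an edge of $H$. The vertex of $\sigma$ opposite to that triangle is the \emph{apex} of $\sigma$. Thus the three edges of $H$ at $\sigma$ are the triangles of $\sigma$ that contain the apex.

Now let $R(ab)$ be a ring that is included in $H$. At each of its nodes both triangles on the ring contain the apex, so the apex is $a$ or $b$. We colour the ring \emph{green} if all its nodes have the same apex, and \emph{red} otherwise. The \emph{third edge} at a node of the ring is the edge of $H$ at that node that is not on the ring. If the apex is $a$, the third edge is the triangle opposite to $b$, and vice versa.

\begin{lem}\label{sides}
Let $H$ be a peripheral subgraph with its inherited rotation system. A ring included in $H$ bounds a face if and only if it is green.
\end{lem}

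\begin{proof}
Let the ring be $R(ab)$, and let $\sigma_i=\{a,b,w_i,w_{i+1}\}$ be its nodes in cyclic order. The orderings $(a,b,w_i,w_{i+1})$ orient these tetrahedra coherently. Exchanging $a$ and $b$ if necessary, assume that all of them are positive. At $\sigma_i$, denote the triangles opposite to $a$, $b$, $w_i$ and $w_{i+1}$ by $f_a$, $f_b$, $f_+$ and $f_-$, respectively. Then $f_+$ leads to $\sigma_{i+1}$ and $f_-$ leads to $\sigma_{i-1}$. The chirality at $\sigma_i$ is represented by $(f_a,f_b,f_+,f_-)$, and hence also by $(f_b,f_a,f_-,f_+)$.

If the apex of $\sigma_i$ is $a$, then $f_a$ is the edge outside $H$ and the rotator is $(f_b,f_+,f_-)$. If the apex is $b$, the rotator is $(f_a,f_-,f_+)$. So the third edges at nodes with apex $a$ leave the ring on one side, and those at nodes with apex $b$ leave it on the other side. A cycle in a cubic graph bounds a face exactly when all its third edges leave on the same side.
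\end{proof}

The next lemma is the easy implication of Theorem~\ref{tutte}. It needs no assumption on the homology.

\begin{lem}\label{easy}
In every triangulation, each star is peripheral and its inherited rotation system is planar. The faces of $\St(v)$ are bounded by the rings of the edges at $v$.
\end{lem}

\begin{proof}
We have seen that $\St(v)$ is connected, induced and cubic. The union of the closed tetrahedra at $v$ is a cone, so by Poincar\'e--Lefschetz duality its complement in the manifold is connected. It stays connected when the 1-skeleton is removed. So the tetrahedra avoiding $v$ induce a connected subgraph of $G$, and $\St(v)$ is peripheral.

All nodes of $\St(v)$ have apex $v$. By Lemma~\ref{sides}, the ring of each edge at $v$ bounds a face. Any two edges of $\St(v)$ with a common node lie on such a ring, so there are no other faces. Hence the surface of the rotation system has the same Euler characteristic as the link of $v$, and so it is a sphere.
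\end{proof}

The main work lies in the following lemma, in which the embedding is arbitrary.

\begin{lem}\label{rest}
Let $C$ be a rational homology sphere, and let $H$ be a peripheral subgraph of $G$ that is not a star. Then in every embedding of $H$ in $\Sbb^2$ some red ring bounds a face.
\end{lem}

\begin{proof}[Proof that Lemma~\ref{rest} implies Theorem~\ref{tutte}]
Stars have the stated properties by Lemma~\ref{easy}. Conversely, let $H$ be peripheral with a planar inherited rotation system. In the corresponding embedding in $\Sbb^2$ no red ring bounds a face, by Lemma~\ref{sides}. So $H$ is a star by Lemma~\ref{rest}.
\end{proof}

\begin{proof}[Proof that Theorem~\ref{tutte} implies Theorem~\ref{main}]
Identify the two dual graphs along the given isomorphism. By Lemma~\ref{easy} for $C'$ and Theorem~\ref{tutte} for $C$, every star of $C'$ is a star of $C$. Given a node $\sigma$ and an edge $f$ at $\sigma$, each of the two triangulations has exactly one star that contains $\sigma$ but not $f$, and every star arises in this way. So $C$ and $C'$ have the same stars.

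This defines a bijection between their vertices. In either triangulation, the vertices of a tetrahedron are those whose stars contain it. So the bijection is a simplicial isomorphism, and it induces the given map on the tetrahedra.
\end{proof}

\begin{eg}
The conclusion of Theorem~\ref{main} can fail if some vertices are allowed to have tori as links. For $x,y\in\{0,1\}^{\Zbb_3}$ let
\[
T(x,y)=\{(i,x_i,y_{i+1}) : i\in\Zbb_3\}.
\]
Take sixteen further vertices $p_x$ and $q_y$. The 128 tetrahedra $T(x,y)\cup\{p_x\}$ and $T(x,y)\cup\{q_y\}$ form a simplicial complex in which every triangle lies in two tetrahedra. A tetrahedron of the first kind is adjacent to the tetrahedron of the second kind with the same $(x,y)$, and to the three of its own kind obtained by changing a coordinate of $y$. For the second kind one changes a coordinate of $x$. To orient the complex, list $p_x$ or $q_y$ first and the other vertices by their index $i$, and multiply by $(-1)^{\sum_i (x_i+y_i)}$ for the first kind and by the opposite sign for the second kind.

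Replacing $y_{i+1}$ by $y_{i-1}$ gives a second complex with the same dual graph. The orderings at the nodes change at most by 3-cycles, so the chirality is the same too. Yet the tetrahedra with $x_1=y_2=0$ form a star of the first complex and not of the second.
\end{eg}

\section{Counting regions through the dual matroid}\label{sec3}

In this section we prove Lemma~\ref{count} and use it to find a red ring. From now on until the end of Section~\ref{sec4}, we fix a rational homology sphere $C$ and a peripheral subgraph $H$ of $G$.

Let $U$ be a connected induced subgraph of $H$ with minimum degree at least two. A \emph{region} of $U$ is a pair $(v,K)$, where $v$ is a vertex of $C$ and $K$ is a component of $\St(v)\cap U$ with at least one edge. A \emph{strand} of $U$ is a pair $(e,P)$, where $e$ is an edge of $C$ and $P$ is a component of $R(e)\cap U$ with at least one edge. We refer to $v$ and $e$ as the \emph{labels}. Regions with different labels count as different even if their graphs agree.

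\begin{lem}\label{count}
Suppose that $U$ includes exactly $c$ rings and has exactly $d$ nodes of degree two. Then $U$ has at most $c+d+1$ regions.
\end{lem}

\begin{proof}
Let $r$ be the number of regions, $s$ the number of strands, and $m$ the number of edges of $U$.

\begin{sublem}\label{strands}
We have $s=m+c+d$.
\end{sublem}

\begin{proof}
Exactly $c$ strands are cycles, and the others are paths. We count the ends of these paths. The six edges of a tetrahedron $\sigma$ correspond to the six pairs of its triangles. A strand with label $e$ ends at $\sigma$ precisely when exactly one of the two triangles of $\sigma$ at $e$ is an edge of $U$. So $3\cdot 1$ strands end at each node of degree three, and $2\cdot 2$ strands end at each node of degree two. If $U$ has $n$ nodes, there are $3n+d$ ends, while $2m=3n-d$. Hence there are $m+d$ paths.
\end{proof}

\begin{sublem}\label{rank}
We have $m\leq s-r+1$.
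\end{sublem}

\begin{proof}
Define a multigraph $X$ whose vertices are the regions and whose edges are the strands: the strand $(vw,P)$ joins the region with label $v$ that includes $P$ to the region with label $w$ that includes $P$.

Each edge $f$ of $U$ is a triangle of $C$. It lies in three regions and three strands, labelled by the vertices and edges of that triangle. These form a cycle $\Delta_f$ of length three in $X$. Every vertex of $X$ lies on some $\Delta_f$. If two edges $f$ and $f'$ of $U$ share a node, then as triangles they share an edge of $C$, and they lie on a common strand with that label. So $\Delta_f$ meets $\Delta_{f'}$. As $U$ is connected, so is $X$. Hence the rational cycle space of $X$ has dimension $s-r+1$.

Deleting the edges of $H$ from $G$ leaves a connected graph. Indeed, the nodes outside $H$ induce a connected graph, and each node of $H$ has a neighbour among them. By Lemma~\ref{matroid}, the boundaries of the $m$ triangles $f\in E(U)$ are linearly independent. Taking labels is a graph homomorphism from $X$ to the 1-skeleton of $C$, and it sends $\Delta_f$ to the boundary of $f$. So the $m$ cycles $\Delta_f$ are linearly independent in the cycle space of $X$.
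\end{proof}

By Sublemmas~\ref{strands} and~\ref{rank}, we have $r\leq s-m+1=c+d+1$.
\end{proof}

Each ring allows for one more region in Lemma~\ref{count}. A green ring uses up this allowance by itself.

\begin{lem}\label{green}
Let $R(ab)$ be a green ring included in $U$, with apex $a$. Then $(b,R(ab))$ is a region of $U$.
\end{lem}

\begin{proof}
The ring is a connected subgraph of $\St(b)\cap U$. Each of its third edges is a triangle opposite to $b$, so none of them belongs to $\St(b)$. Hence the ring is a component of $\St(b)\cap U$.
\end{proof}

We call the regions given by Lemma~\ref{green} \emph{green}. There are as many of them as there are green rings in $U$, and the graph of each of them is a green ring.

\begin{lem}\label{red}
If $H$ is not a star, then it includes a red ring.
\end{lem}

\begin{proof}
Assume that all rings in $H$ are green. Apply Lemma~\ref{count} with $U=H$ and $d=0$. By Lemma~\ref{green}, at most one region of $H$ is not green.

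Let $\sigma$ be a node of $H$ with apex $a$. In the region with label $a$ that contains $\sigma$, the node $\sigma$ has degree three. So this region is not green. It follows that all nodes of $H$ have the same apex $a$. Thus $H$ is a cubic subgraph of the connected cubic graph $\St(a)$, and so $H=\St(a)$.
\end{proof}

\section{Controlling red rings through planarity}\label{sec4}

In this section we prove Lemma~\ref{rest}. The plan is to show that the inside of an innermost red ring has one region too many, unless that ring bounds a face.

\begin{proof}[Proof of Lemma~\ref{rest}]
Let $H$ be embedded in $\Sbb^2$, and suppose for a contradiction that no red ring bounds a face. By Lemma~\ref{red} there is a red ring. Choose a red ring $Z=R(ab)$ and a closed disc $D\subseteq\Sbb^2$ bounded by $Z$ such that $D$ includes as few faces as possible. Let $U$ be the subgraph of $H$ that is drawn in $D$.

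As $Z$ has no chords, $U$ is an induced subgraph of $H$. A path in $H$ from a node of $U$ to $Z$ stays in $D$ until it first meets $Z$, so $U$ is connected. Call a node of $Z$ \emph{outer} if its third edge is not drawn in $D$. The outer nodes have degree two in $U$, and all other nodes of $U$ have degree three. Let $d$ be the number of outer nodes,and let $g$ be the number of green rings in $U$.

\begin{sublem}\label{upper}
The graph $U$ has at most $g+d+2$ regions.
\end{sublem}

\begin{proof}
Every cycle of $U$ other than $Z$ bounds a disc in $D$ that includes fewer faces than $D$. By the choice of $D$, the only red ring in $U$ is $Z$. So $U$ includes exactly $g+1$ rings, and Lemma~\ref{count} applies.
\end{proof}

\begin{sublem}\label{edges}
At least $d+1$ edges of $Z$ are incident with an outer node.
\end{sublem}

\begin{proof}
The graph $H$ is connected and neither side of $Z$ is a face. So third edges leave $Z$ on both sides. Hence the outer nodes form a non-empty proper subset of the nodes of $Z$, and they induce $k\geq 1$ disjoint subpaths of $Z$. These subpaths have $d-k$ edges in total, and $2k$ further edges of $Z$ have exactly one outer end. This gives $d+k$ edges.
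\end{proof}

\begin{sublem}\label{lower}
The graph $U$ has at least $g+d+3$ regions.
\end{sublem}

\begin{proof}
By Lemma~\ref{green} there are $g$ green regions. It suffices to find $d+3$ regions that are not green and have pairwise different labels.

The cycle $Z$ is included in a region with label $a$ and in a region with label $b$. Neither is green, since a green ring cannot include the red ring $Z$.

Now let $f=abw$ be an edge of $Z$ that is incident with an outer node $\sigma$. Consider the region with label $w$ that contains $f$. The only other edge of $U$ at $\sigma$ is an edge of $Z$, so it is a triangle $abw'$ with $w'\neq w$. Thus $\sigma$ has degree one in this region, and the region is not green. As $C$ is a simplicial complex, different edges $f$ of $Z$ give different vertices $w$, and these differ from $a$ and $b$. By Sublemma~\ref{edges} we obtain at least $d+1$ regions in this way.
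\end{proof}

Sublemmas~\ref{upper} and~\ref{lower} contradict each other. So some red ring bounds a face.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{tutte}]
Both were deduced from Lemma~\ref{rest} in Section~\ref{sec2}.
\end{proof}

\section{Concluding Remark}\label{concluding}

Lemma~\ref{rest} makes no reference to the chirality, so it also restricts arbitrary isomorphisms of dual graphs. Let $C$ and $C'$ be triangulations with the same dual graph $G$. Call a cycle of $G$ a \emph{flipped ring} if it is a ring of both $C$ and $C'$, and the two chiralities agree at some of its nodes and disagree at others.

\begin{cor}\label{flipped}
Let $C$ and $C'$ be triangulations with the same dual graph, where $C$ is a rational homology sphere. For every vertex $v$ of $C'$, either the star of $v$ is a star of $C$, or $v$ is incident with an edge of $C'$ whose ring is flipped. In particular, the identity of the dual graph is induced by an isomorphism between $C$ and $C'$ if and only if there is no flipped ring.
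\end{cor}

\begin{proof}
Let $H$ be the star of $v$ in $C'$. By Lemma~\ref{easy}, it is peripheral, and the rotation system that it inherits from $C'$ embeds it in $\Sbb^2$ with faces bounded by the rings of the edges at $v$. Suppose that $H$ is not a star of $C$. By Lemma~\ref{rest}, one of these faces is bounded by a red ring $Z$ of $C$.

In the rotation system inherited from $C'$, all third edges leave $Z$ on the same side. In the one inherited from $C$ they leave on both sides, by Lemma~\ref{sides}. The two rotators at a node agree exactly when the two chiralities do. So $Z$ is flipped.

If there is no flipped ring, then every star of $C'$ is a star of $C$, and we obtain an isomorphism as in the proof of Theorem~\ref{main}. Conversely, a simplicial isomorphism preserves the orientation everywhere or reverses it everywhere, so it leaves no room for a flipped ring.
\end{proof}

Thus, to prove Kalai's conjecture in dimension three, it remains to rule out flipped rings. Doolittle's example shows that this cannot be done from the planarity of a single peripheral subgraph.

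\end{document}
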